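\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bp}{\mathbb P}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{A Short Proof of the Subset Resolution Theorem for Points in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diaz, Geramita and Migliore proved that a finite set of points in the
projective plane has subsets of every cardinality whose Hilbert function and
minimal free resolution are as generic as the ambient set allows. Their proof
uses liaison and Chern classes. We give a self-contained proof, valid in every
characteristic, which uses only linear algebra and the product rule for
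derivatives.
\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

Throughout, $k$ is an algebraically closed field and $S=k[x_0,x_1,x_2]$. A
finite set $X\subset\bp^2$ has a homogeneous ideal $I(X)\subset S$ and a
Hilbert function $h_X(s)=\dim S_s/I(X)_s$. By a result of Geramita, Maroscia
and Roberts \cite{GMR}, for $1\le m<|X|$ some subset $Z$ of $m$ points has the
\emph{truncated Hilbert function}
\[
h_Z(s)=\min\{h_X(s),m\}\quad\text{for all } s.
\]
Diaz, Geramita and Migliore showed in \cite{DGM}, Theorem~4.2, that $Z$ can be
chosen so that its graded Betti numbers, too, are given by a maximal rank rule.

Their proof, the only earlier one known to us, deletes one point at a time. It
has four cases, according to the number of generators of $I(X)$ in the highest
possible degree. The case of two generators is long. When there is a curve in
the base locus it is treated by Hilbert function estimates and liaison
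addition. Otherwise it needs linkage, the Cayley--Bacharach theorem, and a
local study of the curve on which two twisted one-forms become dependent.

We replace all four cases by one observation. Let $Y$ be a set of
$\binom{s+2}{2}$ points on no curve of degree $s$. Then $I(Y)_{s+1}$ has
dimension $s+2$, so its exterior square has dimension $|Y|$. Each point of $Y$
gives a decomposable vector in this exterior square, and evaluating Jacobians
shows that these vectors form a basis. We enlarge $X$ to such a set $Y$, and
the basis produces the point to be deleted.

In section 2 we recall the predicted ranks. In section 3 we state the theorem
and reduce it to one proposition. The plan of that reduction comes from
section~4 of \cite{DGM}: restate the rank condition in terms of kernels, delete
points one at a time using separators, and note that losing a generator of top
degree forces the truncated Hilbert function.

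In section 4 we prove the proposition by the Jacobian argument, which is the
new step. The sets $Y$ used there are the poised sets of interpolation theory.
That products of separators with linear forms span $I(Y)_{s+1}$ is known; see
section~5 of Carnicer and Sauer \cite{CS}, who follow a construction of
Schenck. That Jacobians detect every nonzero element of
$\bigwedge^2I(Y)_{s+1}$ can also be deduced from Weyman's resolutions of
exterior powers \cite{W}. We were led to the basis by the Gale duality for
determinantal sets of points due to Eisenbud and Popescu (\cite{EP},
section~6). None of the results cited in this introduction is assumed below.

\section{The Predicted Ranks}

For $s\ge1$ consider the multiplication map and its cokernel,
\[
\mu_{s,X}\colon S_1\otimes I(X)_s\to I(X)_{s+1},
\qquad N_s(X)=I(X)_{s+1}/\im\mu_{s,X}.
\]
The dimension of $N_s(X)$ is the number of minimal generators of $I(X)$ of
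degree $s+1$. In the plane the resolution of $I(X)$ has just two free modules,
so $h_X$ and the ranks of the $\mu_{s,X}$ determine all the graded Betti
numbers.

If $Z\subset X$ then $\mu_{s,X}$ is a restriction of $\mu_{s,Z}$. Hence
$\ker\mu_{s,X}\subset\ker\mu_{s,Z}$, and
\begin{equation}\label{eq:bound}
\begin{split}
\rank\mu_{s,Z}\le\min\{&\dim I(Z)_{s+1},\\
&\rank\mu_{s,X}+\dim S_1\otimes I(Z)_s-\dim S_1\otimes I(X)_s\}.
\end{split}
\end{equation}
The second entry of the minimum is
$\dim S_1\otimes I(Z)_s-\dim\ker\mu_{s,X}$. So equality holds in
\eqref{eq:bound} if and only if
\begin{equation}\label{eq:alt}
N_s(Z)=0\qquad\text{or}\qquad\ker\mu_{s,Z}=\ker\mu_{s,X}.
\end{equation}

The prediction is that some $Z$ with truncated Hilbert function gives equality
for all $s$. This makes sense in any $\bp^n$, and the part of Question~3.2 of
\cite{DGM} concerning generators asks whether it always holds. The following
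example, which is not needed later, shows that it fails in $\bp^3$.

\begin{exmp}
Let $X\subset\bp^3$ consist of three points on each of the skew lines
$x_0=x_1=0$ and $x_2=x_3=0$. A quadric through $X$ contains both lines, so
$I(X)_2$ has basis $x_0x_2$, $x_0x_3$, $x_1x_2$, $x_1x_3$. Thus $h_X(2)=6$ and
$\rank\mu_{2,X}=12$. Every subset $Z$ of five points has $\dim I(Z)_2=5$ and
$\dim I(Z)_3=15$. The predicted rank of $\mu_{2,Z}$ is
$\min\{15,\,12+20-16\}=15$, so this map should be surjective. But $Z$ has three
points on one of the two lines, say $L$, and every quadric through $Z$ contains
$L$. The three planes joining these points to the other line form a cubic
through $Z$ which does not contain $L$. Hence $\mu_{2,Z}$ is not surjective.
\end{exmp}

\section{The Subset Resolution Theorem}

\begin{thm}[Diaz, Geramita, Migliore]\label{thm:main}
Let $X\subset\bp^2$ consist of $d$ distinct points and let $1\le m<d$. Some
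subset $Z\subset X$ of $m$ points has truncated Hilbert function and satisfies,
for every $s\ge1$,
\begin{align*}
\rank\mu_{s,Z}=\min\{&\dim I(Z)_{s+1},\\
&\rank\mu_{s,X}+\dim S_1\otimes I(Z)_s-\dim S_1\otimes I(X)_s\}.
\end{align*}
\end{thm}

Fix a coordinate vector for each point $P\in\bp^2$, so that forms have values
at $P$. Also fix a basis $u_P,v_P,w_P$ of $S_1$ with
\[
u_P(P)=v_P(P)=0,\qquad w_P(P)=1.
\]
A \emph{separator} of $P$ in $X$ is a form with value $1$ at $P$ and value $0$
at the other points of $X$. Multiplying it by $w_P$ gives a separator of the
next degree. We call $X$ \emph{$s$-independent} if $h_X(s)=|X|$. Since $h_X(s)$
is the rank of the evaluation map $S_s\to k^X$, this means that every point of
$X$ has a separator of degree $s$. The property passes to subsets of $X$ and to
larger $s$.

\begin{defn}
Let $X$ be $s$-independent, $s\ge1$, and let $G_P$ be a separator of degree $s$
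of a point $P\in X$. The forms $u_PG_P$ and $v_PG_P$ vanish on all of $X$. We
write $E_P\subset N_s(X)$ for the span of their classes.
\end{defn}

Two choices of $G_P$ differ by an element of $I(X)_s$, so they give the same
$E_P$. This space records the generators that are lost when $P$ is deleted.

\begin{lem}\label{lem:delete}
Let $X$ be $s$-independent, $s\ge1$. Let $P\in X$ and $Z=X-\{P\}$.
\begin{itemize}
\item[(a)] $N_s(Z)\cong N_s(X)/E_P$.
\item[(b)] If $\dim E_P=2$ then $\ker\mu_{s,Z}=\ker\mu_{s,X}$.
\item[(c)] If $P$ has a separator of degree $s-1$ in $X$ then $E_P=0$.
\end{itemize}
\end{lem}

\begin{proof}
Write $u,v,w,G$ for $u_P,v_P,w_P,G_P$. Evaluation at $P$ shows that
\[
I(Z)_s=I(X)_s\oplus\langle G\rangle,\qquad
I(Z)_{s+1}=I(X)_{s+1}\oplus\langle wG\rangle,
\]
where brackets denote linear span. The first equality gives
\[
\im\mu_{s,Z}=\bigl(\im\mu_{s,X}+\langle uG,vG\rangle\bigr)
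\oplus\langle wG\rangle,
\]
and the first summand lies in $I(X)_{s+1}$. Taking the quotient proves (a). In
passing from $\mu_{s,X}$ to $\mu_{s,Z}$ the rank grows by $1+\dim E_P$ and the
dimension of the source grows by $3$, which proves (b). For (c), let $G'$ be a
separator of degree $s-1$ and take $G=wG'$. Then $uG'$ and $vG'$ lie in
$I(X)_s$, so $uG=w(uG')$ and $vG=w(vG')$ lie in $\im\mu_{s,X}$.
\end{proof}

The heart of the theorem is that some $E_P$ is as large as it can be. We prove
this in section 4.

\begin{prop}\label{prop:key}
Let $X\subset\bp^2$ be nonempty and $s$-independent, $s\ge1$. Then some
$P\in X$ has $\dim E_P=\min\{2,\dim N_s(X)\}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Call a subset $Z\subset X$ \emph{good} if it has truncated Hilbert function and
satisfies \eqref{eq:alt} for all $s\ge1$. The set $X$ itself is good. So it is
enough to show that a good set $Z$ of $m\ge2$ points contains a good set of
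$m-1$ points.

Let $l$ be the least integer for which $Z$ is $l$-independent; note that
$l\ge1$. Form the spaces $E_P\subset N_l(Z)$. There is a point $P\in Z$ such
that
\begin{itemize}
\item[(i)] $\dim E_P=\min\{2,\dim N_l(Z)\}$, and
\item[(ii)] $P$ has no separator of degree $l-1$ in $Z$.
\end{itemize}
Indeed, if $N_l(Z)\ne0$ then Proposition \ref{prop:key} gives a point with (i),
and (ii) follows from Lemma \ref{lem:delete}(c). If $N_l(Z)=0$ then every point
satisfies (i), and some point satisfies (ii) because $l$ is minimal. We check
that $Z'=Z-\{P\}$ is good.

Suppose $s<l$. By (ii), $P$ has no separator of degree $s$ in $Z$, so
$I(Z')_s=I(Z)_s$. Also $\min\{h_X(s),m\}=h_Z(s)<m$, so $h_Z(s)=h_X(s)$ and
$I(Z)_s=I(X)_s$. Thus $h_{Z'}(s)=h_X(s)\le m-1$ and
$\ker\mu_{s,Z'}=\ker\mu_{s,X}$.

For $s\ge l$ we have $h_{Z'}(s)=m-1$ and $h_X(s)\ge m$. Hence $Z'$ has
truncated Hilbert function, and it remains to check \eqref{eq:alt} for $Z'$ in
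these degrees.

Suppose $s>l$. Every point of $Z'$ has a separator of degree $s-1$. So Lemma
\ref{lem:delete}(c) and Proposition \ref{prop:key}, both applied to $Z'$, give
$N_s(Z')=0$.

Finally suppose $s=l$ and $N_l(Z')\ne0$. By Lemma \ref{lem:delete}(a), $E_P$ is
a proper subspace of $N_l(Z)$. Hence $N_l(Z)\ne0$, and $\dim E_P=2$ by (i). Now
\[
\ker\mu_{l,Z'}=\ker\mu_{l,Z}=\ker\mu_{l,X},
\]
the first equality by Lemma \ref{lem:delete}(b) and the second because $Z$ is
good.
\end{proof}

\section{The Jacobian Argument}

We begin with the $s$-independent sets that lie on no curve of degree $s$.

\begin{lem}\label{lem:basis}
Let $Y\subset\bp^2$ be $s$-independent with $I(Y)_s=0$, and put
$V=I(Y)_{s+1}$. For $P\in Y$ let $G_P$ be its separator of degree $s$ in $Y$,
and put
\[
a_P=u_PG_P,\qquad b_P=v_PG_P.
\]
Then the vectors $a_P\wedge b_P$, $P\in Y$, form a basis of $\bigwedge^2V$, and
the forms $a_P,b_P$, $P\in Y$, span $V$.
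\end{lem}

\begin{proof}
We have $|Y|=\dim S_s=\binom{s+2}{2}$. Since $Y$ is also $(s+1)$-independent,
$\dim V=\binom{s+3}{2}-\binom{s+2}{2}=s+2$. Therefore
$\dim\bigwedge^2V=|Y|$.

For $Q\in Y$ use $u_Q,v_Q,w_Q$ as the variables of $S$, and define a linear
functional on $\bigwedge^2V$ by
\[
J_Q(F\wedge H)=
\left(\frac{\partial F}{\partial u_Q}\frac{\partial H}{\partial v_Q}
-\frac{\partial F}{\partial v_Q}\frac{\partial H}{\partial u_Q}\right)(Q).
\]
The product rule gives
\[
da_P=G_P\,du_P+u_P\,dG_P,\qquad db_P=G_P\,dv_P+v_P\,dG_P.
\]
At $P$ these differentials are $du_P$ and $dv_P$. At any other point $Q$ of $Y$
we have $G_P(Q)=0$, so both are multiples of $dG_P$. Hence
\[
J_Q(a_P\wedge b_P)=\begin{cases}1&\text{if }Q=P,\\0&\text{if }Q\ne P.\end{cases}
\]
So the $|Y|$ vectors $a_P\wedge b_P$ are linearly independent, and they form a
basis. If the $a_P,b_P$ span a subspace of $V$ of dimension $r$, it follows
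that $\binom r2\ge\binom{s+2}{2}$, and so $r=s+2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
If a nonzero form of degree $s$ vanishes on $X$, adjoin to $X$ a point at which
it does not vanish. The cardinality and the Hilbert function in degree $s$ both
grow by one, so the new set is $s$-independent. Repeating this, we reach an
$s$-independent set $Y\supset X$ with $I(Y)_s=0$. Keep the notation of Lemma
\ref{lem:basis}, and let
\[
\pi\colon V\subset I(X)_{s+1}\longrightarrow N_s(X)
\]
be the natural map.

For $Q\in Y-X$ the form $G_Q$ lies in $I(X)_s$, so $\pi(a_Q)=\pi(b_Q)=0$. For
the same reason $\pi$ is surjective: any $F\in I(X)_{s+1}$ has the same class as
\[
F-\sum_{Q\in Y-X}F(Q)\,w_QG_Q,
\]
which vanishes on $Y$. For $P\in X$ the form $G_P$ is also a separator of $P$
in $X$, so $\pi(a_P)$ and $\pi(b_P)$ span $E_P$.

Applying the surjections $\pi$ and $\bigwedge^2\pi$ to Lemma \ref{lem:basis}, we
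obtain
\begin{equation}\label{eq:span}
N_s(X)=\sum_{P\in X}E_P,\qquad
{\textstyle\bigwedge^2}N_s(X)=\sum_{P\in X}{\textstyle\bigwedge^2}E_P.
\end{equation}
If $\dim N_s(X)\le1$, the first equality gives a point with $E_P=N_s(X)$. If
$\dim N_s(X)\ge2$, the second gives a point with $\bigwedge^2E_P\ne0$, that is,
with $\dim E_P=2$. This proves the proposition, and with it Theorem
\ref{thm:main}.
\end{proof}

\begin{rem}
The argument also counts the points that may be deleted. Let $l$ be the least
integer for which $X$ is $l$-independent, where $|X|=d\ge2$, and suppose that
$I(X)$ has $c\ge2$ minimal generators of degree $l+1$. Each $\bigwedge^2E_P$
has dimension at most one, so by \eqref{eq:span} at least $\binom c2$ points
have $\dim E_P=2$. Thus at least $\binom c2$ subsets of $d-1$ points satisfy
the conclusion of Theorem \ref{thm:main}. The bound is attained by the sets of
Lemma \ref{lem:basis}, where $c=l+2$, and by the five points in Remark~4.5 of
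\cite{DGM}, where $c=2$.
\end{rem}

\end{document}
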